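\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{convention}{Notational Convention}
\newtheorem*{note}{Note}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{Dyson gaps and finite local times\\ for interlaced Brownian motions with a wall:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerenzia proved that symplectic Plancherel growth converges to a system of interlaced reflecting Brownian motions whose levels follow Dyson dynamics, whose gaps open faster than $t^c$ for every $c>1/2$, and whose constraining terms have finite variation although all particles start at the origin. We give a short proof of the whole statement. A count of the moves into and out of a lattice pattern identifies the law of the limit. The gap estimate then follows from optional stopping, in a sharper logarithmic form, and finite variation follows from Fatou's lemma.
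\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Symplectic Plancherel growth} is a system of random walks that block and push one another next to a wall. Level $k$ holds $r_k:=\lfloor (k+1)/2\rfloor$ particles, and the first $n$ levels live in the cone $\cC_n$ of arrays satisfying
\begin{equation}\label{cone}
x^{k-1}_i\le x^k_i\le x^{k-1}_{i-1},\qquad 1\le k\le n,\quad 1\le i\le r_k .
\end{equation}
Here $x^k_0:=\infty$, and $x^k_i:=0$ for $i>r_k$. Integer points of $\cC_n$ are called \emph{patterns}. Each particle attempts unit jumps to the left and to the right, at rate $1/2$ each. An attempt that would take it out of its interval in \eqref{cone} is blocked. Otherwise it jumps and pushes along the particles of higher levels that stand in its way. We write $X$ for this chain, started at $0$ unless stated otherwise. The coordinates of \cite{C} are $X^k_i+k-2i+1$, and the shift disappears under diffusive scaling.

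\subsection{Goals and earlier work}

Our subject is Theorem 1.1 of Cerenzia \cite{C}, which describes the diffusion limit of $X$. (The results of that paper on correlation kernels are not treated here.) A proof has two tasks:
\begin{enumerate}
\item to identify the law of each level of the limit;
\item to control the gaps and the constraining terms at time $0$, when all particles coincide.
\end{enumerate}

For the first task, \cite{C} adapts the method of Warren \cite{W}. A block determinant is shown to be the transition density of two consecutive levels, and it is combined with a known entrance law. Assiotis--O'Connell--Warren \cite{AOW} extend this method to general diffusions. We work on the lattice instead, as T\'oth--Vet\H{o} \cite{TV} did for three particles and as Gorin--Shkolnikov suggest in the closing remark of \cite{GS}. The use of the Skorokhod map to pass to the limit also comes from \cite{GS}. The lattice intertwining that we need is due in substance to Warren--Windridge \cite{WW}, who treat two levels at a time. We prove it for the whole pattern by one count. A comparison of total masses then lets us pass to the limit with no estimate near the boundary of the chamber.

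For the second task, the only earlier proof we know is that of \cite{C}. It bounds the gaps with a Lyapunov function and obtains H\"older continuity from a matrix model. It then estimates the variation by counting crossings in a family of parabolic boxes, after Burdzy--Kang--Ramanan \cite{BKR}. We replace these steps by the two estimates of Proposition \ref{estimates}. The first is the usual maximal inequality for a Doob transform, used as in the classical lower envelope for three-dimensional Brownian motion \cite{DE}. The second is the main simplification. The distance from a particle to its barrier has density $O(t^{-1/2})$ at time $t$, and $t^{-1/2}$ is integrable at $0$.

Besides textbook probability, we use only the basic properties of the Skorokhod map, stated in Section \ref{skorokhod}.

\begin{convention}
We write $x^k$ for level $k$ of an array $x$, and set $r:=r_n$ and $d:=r_1+\dots+r_{n-1}$. The letter $C$ denotes finite constants that may change from line to line.
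\end{convention}

\subsection{Main result: the non-degenerate diffusion limit}

Let $B=(B^k_i)$ be an array of independent standard Brownian motions started at $0$. Define $W$ level by level, letting $W^k_i$ be $B^k_i$ reflected in the moving interval $[W^{k-1}_i,W^{k-1}_{i-1}]$. The bounded intervals have length zero at time $0$, so $W-B$ could a priori have infinite variation there.

For a nonnegative process $Y$, define its local time at $0$ by
\[
L_Y(t):=\lim_{\eps\downarrow0}\frac1\eps\int_0^t 1_{(Y(u)<\eps)}\,du ,\qquad L_\infty\equiv0 .
\]
This normalization gives the coefficients in \eqref{system} below, which are those of \cite{C}. With $d\langle Y\rangle$ in place of $du$, every local time there would carry the factor $1/2$.

\begin{thm}\label{main}
Fix $n\ge1$.
\begin{enumerate}
\item[(i)] Each level $V=W^k$ solves the Dyson equations
\begin{equation}\label{dyson}
dV_i=d\beta_i+\sum_{j\ne i}\Big(\frac1{V_i-V_j}+\frac1{V_i+V_j}\Big)dt+
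\begin{cases}
dt/V_i,& k\text{ even},\\
\frac12 1_{(i=r_k)}\,dL_{V_i},& k\text{ odd},
\end{cases}
\end{equation}
from $V(0)=0$, where $\beta$ is a standard Brownian motion in the filtration of $V$.
\item[(ii)] For $2\le k\le n$, $1<i\le r_{k+1}$ and $p>1$, almost surely
\[
\lim_{t\downarrow0}\frac{W^k_{i-1}(t)-W^k_i(t)}{\sqrt t\,(\log(1/t))^{-p}}=\infty .
\]
In particular, the same holds with denominator $t^c$ for every $c>1/2$.
\item[(iii)] The variation of $W-B$ on $[0,t]$ has mean at most $C\sqrt t$. The process $W$ is a strong solution, and the only continuous $\cC_n$-valued solution, of
\begin{equation}\label{system}
W^k_i=B^k_i-L_{W^{k-1}_{i-1}-W^k_i}+
\begin{cases}
\frac12L_{W^k_i},& k\text{ odd and }i=r_k,\\
L_{W^k_i-W^{k-1}_i},&\text{otherwise}.
\end{cases}
\end{equation}
\item[(iv)] As $N\to\infty$, the process $X(N^2\,\cdot)/N$ converges in law to $W$ in $D([0,\infty),\R^{d+r})$.
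\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{C}, with the logarithmic rate in (ii) and the bound on the mean in (iii) added.

\section{The diffusion limit and its behavior at the origin}

\subsection{Skorokhod reflection and local time}\label{skorokhod}

We quote the following from \cite[Theorem 2.6 and Corollary 2.4]{BKR}. Let $a\le b$ and $\psi$ be c\`adl\`ag paths, with $b\equiv\infty$ allowed. There is exactly one c\`adl\`ag path $\phi=\psi+\eta$, denoted $\Gamma(a,b|\psi)$, such that
\begin{itemize}
\item $\phi(t)$ is the point of $[a(t),b(t)]$ nearest to $\psi(t)+\eta(t-)$, where $\eta(0-):=0$;
\item $\eta(t)\ge\eta(s)$ if $\phi<b$ on $(s,t]$, and $\eta(t)\le\eta(s)$ if $\phi>a$ on $(s,t]$.
\end{itemize}
It is given by
\[
-\eta(t)=\max\Big\{(\psi(0)-b(0))^+\wedge\inf_{[0,t]}(\psi-a),\ \sup_{s\le t}\Big[(\psi(s)-b(s))\wedge\inf_{[s,t]}(\psi-a)\Big]\Big\}.
\]
On a compact time interval where $\inf(b-a)>0$, we have $d\eta=dK^+-dK^-$ for finite positive measures $dK^+$ and $dK^-$ carried by $\{\phi=a\}$ and $\{\phi=b\}$, respectively.

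We also use a standard consequence of Tanaka's formula \cite[VI.1.7 and VI.1.9]{RY}. Let $Y\ge0$ be a continuous semimartingale on $[s,\infty)$, with finite variation part $A$ and with $d\langle Y\rangle=\sigma^2du$ for a constant $\sigma$. Then almost surely, for all $t\ge s$,
\begin{equation}\label{tanaka}
\int_s^t1_{(Y=0)}\,dA=\frac{\sigma^2}2\lim_{\eps\downarrow0}\frac1\eps\int_s^t1_{(Y(u)<\eps)}\,du .
\end{equation}

\subsection{One construction for the growth process and its limit}\label{construction}

For an array of paths $\psi$, define the $\cC_n$-valued path $\phi=\Psi(\psi)$ recursively by
\[
\phi^k_i:=\Gamma(\phi^{k-1}_i,\phi^{k-1}_{i-1}|\psi^k_i).
\]
By definition, $W=\Psi(B)$. The explicit formula shows that $\Psi(0)=0$, that $\Psi$ commutes with rescalings of space and time, and that
\begin{equation}\label{lip}
\sup_{[0,t]}|\Psi(\psi)-\Psi(\psi')|\le C\sup_{[0,t]}|\psi-\psi'| ,
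\end{equation}
with $C$ depending only on $n$. Uniqueness gives the restart property
\begin{equation}\label{restart}
W(s+\cdot)=\Psi\big(W(s)+B(s+\cdot)-B(s)\big).
\end{equation}

Let $S$ be an array of independent rate one simple random walks started at $0$. For lattice paths, the nearest point rule is exactly blocking and pushing. So $\Psi(x+S)$ is the growth process started from the pattern $x$. By Donsker's theorem, along any sequence $N\to\infty$ we can couple $S_N:=S(N^2\,\cdot)/N$ with $B$ so that $S_N\to B$ locally uniformly, almost surely. Then $\Psi(S_N)\to W$ by \eqref{lip}, which proves Theorem \ref{main}(iv).

\subsection{A count of moves and the law of the limit}

Let $Q$ be the rate matrix of $X$. Let $R$ consist of $r$ independent rate one simple random walks; when $n$ is odd, the jump of the last one from $0$ to $-1$ is suppressed. Let $\zeta$ be the time at which $R$ leaves the set of partitions $\lambda_1\ge\dots\ge\lambda_r\ge0$. The rate matrix $Q^\circ$ of $R$ killed at $\zeta$ has nonzero entries
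\[
Q^\circ(\lambda,\mu)=\tfrac12\quad\text{if }|\lambda-\mu|=1,\qquad
Q^\circ(\lambda,\lambda)=-\tfrac12\big(n+1_{(n\text{ odd},\ \lambda_r>0)}\big).
\]

\begin{lemma}\label{count}
For every pattern $x$ and partition $\lambda$, we have $\sum_{y:\,y^n=\lambda}Q(y,x)=Q^\circ(\lambda,x^n)$.
\end{lemma}

\begin{proof}
The entries of a pattern are nondecreasing along each diagonal $(k,i),(k+1,i),\dots$ and nonincreasing along each diagonal $(k,i),(k+1,i+1),\dots$. A \emph{right move} turns one pattern into another by adding $1$ to a run of equal entries on a diagonal of the first kind. A \emph{left move} does so by subtracting $1$ from a run of equal entries on a diagonal of the second kind. These moves are the transitions of $X$, and each has rate $1/2$: the first particle of the run jumps and pushes the others.

Label a move \emph{out of} $x$ by its direction and its first particle $(k,i)$. It exists exactly when the corresponding inequality in \eqref{cone} is strict.

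Label a move \emph{into} $x$ by its direction and its last particle $(k,i)$. The diagonal was monotone before the move, so the run must consist of all entries of $x$ on that diagonal, up to $(k,i)$, that equal $x^k_i$. The move exists exactly when undoing it gives a pattern. Undoing a right move can only violate $x^j_i\ge0$ or $x^j_i\ge x^{j+1}_{i+1}$, and the last bound is nondecreasing in $j$. Undoing a left move can only violate $x^{k-q}_{i-q}\le x^{k-q+1}_{i-q}$ for some $q\ge0$, and this bound is nondecreasing in $q$. So only the end of the run needs checking. The right (respectively, left) move exists exactly when the first (respectively, second) inequality is strict in
\begin{align}
x^{k+1}_{i+1}\le x^k_i\le x^{k+1}_i&\qquad\text{if }k<n,\label{in}\\
x^n_{i+1}\le x^n_i\le x^n_{i-1}&\qquad\text{if }k=n.\label{top}
\end{align}

By \eqref{top}, each partition $\lambda$ with $|\lambda-x^n|=1$ is the top level of exactly one pattern that moves to $x$. This proves the claim for $\lambda\ne x^n$.

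For $\lambda=x^n$, twice the sum is the number of strict inequalities in \eqref{in} minus the number in \eqref{cone}. The list \eqref{cone} consists of the list \eqref{in}, the $n$ inequalities $x^k_1\le\infty$, and, when $n$ is odd, the inequality $0\le x^n_r$. The difference is therefore $2Q^\circ(\lambda,\lambda)$.
\end{proof}

Put $\Sigma f(\lambda):=\sum_{x:\,x^n=\lambda}f(x)$. The lemma says that $\Sigma Q=Q^\circ\Sigma$. The rates are bounded, so $\Sigma e^{tQ}=e^{tQ^\circ}\Sigma$. Moreover, $\Sigma$ commutes with multiplication by functions of the top level. Alternating these two facts, as in Rogers--Pitman \cite{RP}, gives
\begin{equation}\label{discrete}
\sum_{x:\,x^n=\lambda}\E_x\big[F(X^n)f(X(t))\big]=\E_\lambda\big[F(R)\,\Sigma f(R(t));\ \zeta>t\big]
\end{equation}
for bounded $f$ and bounded functions $F$ of finitely many path values in $[0,t]$.

We now set up the continuum version. Define
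\[
h_k(v):=\det\big[v_i^{\,k+1-2j}\big]_{i,j=1}^{r_k}=\prod_{i<j}(v_i^2-v_j^2)\cdot
\begin{cases}\prod_iv_i,&k\text{ even},\\ 1,&k\text{ odd},\end{cases}
\]
and write $h:=h_n$ and $\cU:=\{v_1>\dots>v_r\ge0,\ h(v)>0\}$. Let $\Lambda f(v)$ be the Lebesgue integral of $f$ over the $d$-dimensional polytope $\{x\in\cC_n:x^n=v\}$. Integrating row $i$ of the determinant $h_k$ over $[v_{i+1},v_i]$, for each $i$, gives $h_{k+1}(v)/k!!$. Hence $\Lambda1=\kappa h$ for a constant $\kappa>0$, and $h$ has degree $d$.

The polynomial $\Delta h$ is antisymmetric and has the same parity as $h$ in each variable. It is thus divisible by $h$, and it vanishes because its degree is smaller. Together with $v\cdot\nabla h=d\,h$, this shows that
\[
g_t(v):=c_n\,t^{-d-r/2}\,h(v)\,e^{-|v|^2/2t}
\]
solves $\partial_tg=\frac12\Delta g$. Choose $c_n$ so that $x\mapsto g_1(x^n)$ is a probability density on $\cC_n$. If $\xi$ has this density, then $\sqrt t\,\xi$ has density $g_t(x^n)$.

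Let $Z$ be Brownian motion in $\R^r$ started at $v\in\cU$, with its last coordinate reflected at $0$ when $n$ is odd. Its exit time $\tau$ from $\cU$ is the first zero of $h(Z)$. For odd $n$, both $h$ and $g_t$ are even in $v_r$, so the reflection contributes nothing to It\^o's formula. For either parity, stopping at $\tau$ gives
\begin{equation}\label{mart}
\E_v[h(Z(t));\tau>t]=h(v),\qquad \E_v[g_s(Z(t));\tau>t]=g_{s+t}(v).
\end{equation}

\begin{proposition}
Write $W_x:=\Psi(x+B)$. For $v\in\cU$, measurable $f\ge0$, and measurable $F\ge0$ depending on the path on $[0,t]$,
\begin{equation}\label{continuum}
\int_{\{x\in\cC_n:\,x^n=v\}}\E\big[F(W_x^n)f(W_x(t))\big]\,dx=\E_v\big[F(Z)\,\Lambda f(Z(t));\ \tau>t\big].
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat Lipschitz $F$ and $f$ with values in $[0,1]$, where $F$ depends on finitely many times. Apply \eqref{discrete} to the diffusively rescaled processes with $\lambda=\lfloor Nv\rfloor$, and multiply by $N^{-d}$. The sums over patterns on both sides become Riemann sums over bounded polytopes.

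By \eqref{lip} and the coupling of Section \ref{construction}, the summands on the left converge uniformly in the starting point. So the left side tends to the left side of \eqref{continuum}.

On the right, couple so that $R(N^2\,\cdot)/N\to Z$ uniformly on $[0,t]$. On $\{\tau>t\}$, the rescaled walk stays in $\cU$ during $[0,t]$ for all large $N$. It is then not killed, and its Riemann sum tends to $\Lambda f(Z(t))$. Fatou's lemma gives ``$\ge$'' in \eqref{continuum}.

Now add these inequalities for the three pairs $(F,f)$, $(F,1-f)$ and $(1-F,1)$. By \eqref{mart}, both sides add up to $\kappa h(v)$. So all three are equalities.
\end{proof}

\begin{corollary}\label{law}
For $s>0$, the array $W(s)$ has density $g_s(x^n)$ on $\cC_n$. For $F$ as above,
\begin{equation}\label{doob}
\E\,F(W^n(s+\cdot))=\kappa\int_{\cU}g_s(v)\,\E_v\big[F(Z)\,h(Z(t));\ \tau>t\big]\,dv .
\end{equation}
In particular, almost surely $h(W^n(t))>0$ for all $t>0$.
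\end{corollary}

\begin{proof}
Take $\xi$ independent of $B$ and $f\ge0$ bounded and continuous. Integrate \eqref{continuum}, with $F=1$ and $t=s$, against $g_\eps(v)\,dv$. The process $Z$ killed at $\tau$ is symmetric with respect to Lebesgue measure, so \eqref{mart} gives
\[
\E f(W_{\sqrt\eps\,\xi}(s))=\int_{\cU}\Lambda f(v)\,\E_v[g_\eps(Z(s));\tau>s]\,dv=\int_{\cC_n}f(x)\,g_{s+\eps}(x^n)\,dx .
\]
Letting $\eps\downarrow0$ and using \eqref{lip} identifies the law of $W(s)$. By \eqref{restart}, integrating \eqref{continuum} with $f=1$ against $g_s(v)\,dv$ then gives \eqref{doob}.
\end{proof}

\subsection{Growth of the gaps and finiteness of the local times}

\begin{proposition}\label{estimates}
For all $s,\eps>0$,
\begin{equation}\label{maximal}
\PP\Big(\inf_{t\ge s}h(W^n(t))<\eps s^{d/2}\Big)\le C\eps .
\end{equation}
If $Y$ is a fixed nonzero linear combination of the coordinates of $W$, then for all $t>0$,
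\begin{equation}\label{occupation}
\E\Big[\liminf_{\eps\downarrow0}\frac1\eps\int_0^t1_{(|Y(u)|<\eps)}\,du\Big]\le C\sqrt t .
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ be the first time at which $h(Z)\le\eps s^{d/2}$. Optional stopping of the martingale $h(Z(\cdot\wedge\tau))$ gives $\E_v[h(Z(t));T\le t<\tau]\le\eps s^{d/2}$. Since $\int_{\cU}g_s=Cs^{-d/2}$, inserting this in \eqref{doob} and letting $t\to\infty$ proves \eqref{maximal}.

Every coordinate of $x\in\cC_n$ lies in $[0,x^n_1]$, so the density of $W(1)$ is at most $Ce^{-|x|^2/C}$. Hence $Y(1)$ has a bounded density. By scaling, $\PP(|Y(u)|<\eps)\le C\eps/\sqrt u$. Integrating in $u$ and applying Fatou's lemma proves \eqref{occupation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (iv) was proved in Section \ref{construction}. The first $k$ levels of $W$ do not depend on $n$, so statements about the top level apply to every level. In (i) and (ii) we may thus take $k=n$ and $V=W^n$.

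\smallskip
\emph{Part (i).} By \eqref{doob} and Girsanov's theorem, on each interval $[s,\infty)$ with $s>0$,
\[
dV=d\beta+\nabla\log h(V)\,dt+e_r\,dK ,
\]
where the increments of $\beta$ are Brownian in the filtration of $V(s+\cdot)$. Here $e_r$ is the last basis vector, and $dK=0$ for even $n$. For odd $n$, $dK$ is the reflection term, carried by $\{V_r=0\}$, and its mass on $[s,t]$ is given by \eqref{tanaka} with $Y=V_r$ and $\sigma=1$.

Both finite variation terms are integrable at time $0$. For $dK$ this follows from \eqref{occupation}. For the drift, $V(t)$ has density $\kappa hg_t$, so
\[
\E|\nabla\log h(V(t))|=\kappa\int_{\cU}|\nabla h|\,g_t=Ct^{-1/2}.
\]
The equation therefore defines a continuous process $\beta$ on $[0,\infty)$, adapted to $V$, with $\beta(0)=0$. Letting $s\downarrow0$ shows that $\beta$ is a Brownian motion in the filtration of $V$. Now \eqref{tanaka} applies with $s=0$ and gives $K=\frac12L_{V_r}$ for odd $n$. Writing out $\nabla\log h$ gives \eqref{dyson}.

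\smallskip
\emph{Part (ii).} Fix $q\in(1,p)$ and apply \eqref{maximal} with $s=2^{-m}$ and $\eps=m^{-q}$. By the Borel--Cantelli lemma, almost surely
\[
h(V(t))\ge C^{-1}t^{d/2}(\log(1/t))^{-q}\qquad\text{for all small }t .
\]
The left side is a product of $d$ nonnegative linear forms in $V(t)$, and the gap in (ii) is one of them. (When $n$ is even and $i=r+1$, the gap is $V_r$.) Each of the other $d-1$ factors is $O(\sqrt{t\log\log(1/t)})$, by \eqref{lip} with $\psi'=0$ and the law of the iterated logarithm for $B$. Dividing by them proves (ii).

\smallskip
\emph{Part (iii).} Fix $(k,i)$ and write $\phi=W^k_i$, $a=W^{k-1}_i$ and $b=W^{k-1}_{i-1}$. By Corollary \ref{law}, $a<b$ at all positive times. Thus on $(0,\infty)$,
\[
d\phi=dB^k_i+dK^+-dK^- ,
\]
where $dK^+$ and $dK^-$ are locally finite measures without atoms, carried by the disjoint sets $\{\phi=a\}$ and $\{\phi=b\}$. Put $Y^+:=\phi-a$ and $Y^-:=b-\phi$. If $b\equiv\infty$, then $dK^-=0$ and we omit $Y^-$.

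Work in the filtration generated by the independent processes $W^{k-1}$ and $B^k_i$, in which the moving barriers satisfy \eqref{dyson}. On $[s,\infty)$ with $s>0$, each $Y^\pm$ is a semimartingale with $d\langle Y^\pm\rangle=\sigma_\pm^2du$. Here $\sigma_\pm^2=1$ if the barrier is the wall and $\sigma_\pm^2=2$ if it is a particle.

Among the finite variation terms of $Y^\pm$, only $dK^\pm$ charges $\{Y^\pm=0\}$. Indeed, this set is Lebesgue null because $Y^\pm(u)$ has a density, so the drift in \eqref{dyson} contributes nothing. The wall term of \eqref{dyson} occurs only in $a$, and only when $k$ is even. It is carried by $\{a=0\}$, where $Y^+=\phi>0$ because $h_k(W^k)>0$. So \eqref{tanaka} reads
\begin{equation}\label{push}
\int_s^tdK^\pm=\frac{\sigma_\pm^2}2\lim_{\eps\downarrow0}\frac1\eps\int_s^t1_{(Y^\pm(u)<\eps)}\,du .
\end{equation}
By \eqref{occupation}, the mean of the right side is at most $C\sqrt t$, uniformly in $s$. Monotone convergence gives $\E\int_0^tdK^\pm\le C\sqrt t$, which is the asserted bound on the variation.

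Consequently $Y^\pm$ is a semimartingale on all of $[0,\infty)$, and the same argument gives \eqref{push} with $s=0$. This is \eqref{system}. The solution is strong because $W=\Psi(B)$ is adapted to $B$, by \eqref{lip}.

Finally, consider any continuous $\cC_n$-valued solution of \eqref{system}. Each $L_Y$ is nondecreasing, and it is constant on compact intervals where $Y>0$. Every coordinate of the solution therefore has the two properties that characterize $\Gamma$. By induction on the level, the solution equals $\Psi(B)$.
\end{proof}

\begin{note}
The proof of (iii) does not use (ii). The condition $p>1$ in (ii) cannot be relaxed to $p=1$: the gap $W^2_1$ is a three-dimensional Bessel process, so $\liminf_{t\downarrow0}t^{-1/2}\log(1/t)\,W^2_1(t)=0$ by the Dvoretzky--Erd\H{o}s test \cite{DE} and time inversion.
\end{note}

\begin{thebibliography}{99}

\bibitem{AOW} T. Assiotis, N. O'Connell and J. Warren, Interlacing diffusions, arXiv:1607.07182.

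\bibitem{BKR} K. Burdzy, W. Kang and K. Ramanan, The Skorokhod problem in a time-dependent interval, \emph{Stochastic Process. Appl.} 119 (2009); arXiv:0712.2863.

\bibitem{C} M. Cerenzia, A path property of Dyson gaps, Plancherel measures for $Sp(\infty)$, and random surface growth, arXiv:1506.08742.

\bibitem{DE} A. Dvoretzky and P. Erd\H{o}s, Some problems on random walk in space, \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.} (1951), 353--367.

\bibitem{GS} V. Gorin and M. Shkolnikov, Limits of multilevel TASEP and similar processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015); arXiv:1206.3817.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{RP} L. C. G. Rogers and J. W. Pitman, Markov functions, \emph{Ann. Probab.} 9 (1981), 573--582.

\bibitem{TV} B. T\'oth and B. Vet\H{o}, Skorohod-reflection of Brownian paths and $\mathrm{BES}^3$, arXiv:0711.0631.

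\bibitem{W} J. Warren, Dyson's Brownian motions, intertwining and interlacing, \emph{Electron. J. Probab.} 12 (2007), 573--590.

\bibitem{WW} J. Warren and P. Windridge, Some examples of dynamics for Gelfand--Tsetlin patterns, \emph{Electron. J. Probab.} 14 (2009); arXiv:0812.0022.

\end{thebibliography}

\end{document}
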